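\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\NN}{\mathfrak N}
\newcommand{\bt}{\mathbf t}
\newcommand{\s}{\mathbb S}
\newcommand{\Z}{\mathbb Z}

\title{Quantum determinants for braided vector spaces over finite groups}
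\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide when the FRT bialgebra of a Yetter--Drinfeld module over a finite group becomes a Hopf algebra after inverting one group-like element. In positive characteristic this always happens. In characteristic zero it happens if and only if no two simple summands differ by a transparent fermion. No assumption on the Nichols algebra is needed. It follows that every finite non-degenerate set-theoretic solution of the braid equation has a quantum determinant. We compute the resulting Hopf algebras for conjugacy classes in groups without abelian normal subgroups, and for the Fomin--Kirillov braidings on any number of letters.
\end{abstract}

\section*{Introduction}

Let $\Bbbk$ be an algebraically closed field and $(V,c)$ a finite-dimensional rigid braided vector space. The FRT-construction \cite{FRT} attaches to it a bialgebra $A(c)$, generated by the entries of a matrix $\bt$. Adjoining the inverse of $\bt$ gives a Hopf algebra $\HH(c)$, the Hopf envelope of $A(c)$. For the flip these are the function algebras of the matrix monoid and of the general linear group, and to pass from one to the other it suffices to invert the determinant. Farinati and Garc\'ia \cite{FG} posed the problem of finding, for a given braiding, a \emph{quantum determinant}: a group-like element $D\in A(c)$ such that $A(c)[D^{-1}]\simeq\HH(c)$.

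The usual constructions obtain $D$ from the top degree of a finite-dimensional algebra. Manin \cite{M} and Hayashi \cite{H} use quantum exterior algebras, and so do Etingof, Schedler and Soloviev \cite{ESS} for involutive set-theoretic solutions. Nichols algebras, and more generally weakly graded-Frobenius algebras, are used in \cite{FG,F}. Such an algebra has to be given in advance, and finite-dimensional Nichols algebras are rare. For instance, there are no non-trivial complex ones over the alternating groups $\mathbb A_m$, $m\geq5$ \cite{AFGV}.

In this paper we solve the problem for all Yetter--Drinfeld modules over finite groups. Our main result is Theorem \ref{main}. In positive characteristic a quantum determinant always exists. In characteristic zero it exists if and only if there is no non-zero morphism $V\to V\ot\tau$, where $\tau$ is one-dimensional, has self-braiding $-1$, and has trivial double braiding with $V$. Thus the well-known lack of polynomial characters of the supergroup $\GL(1|1)$ is the only obstruction. It vanishes for simple modules and for racks. We deduce in Corollary \ref{settheoretic} that every finite non-degenerate set-theoretic solution has a quantum determinant.

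The proof follows the classical argument showing that the units of an affine algebraic monoid are the complement of the zeros of a character. We consider the ideal of denominators of $\bt^{-1}$, show that its image contains the coefficients of a comodule with symmetric braiding, and take the determinant of that comodule. This gives a group-like element in a quotient of $A(c)$, and we lift a power of it.

We also describe $\HH(c)$ explicitly. Let $X$ be a conjugacy class that generates a finite group without non-trivial abelian normal subgroups. By Theorem \ref{classes}, $\HH(c)$ is a smash coproduct, and a power of the \emph{ordinary} determinant of the matrix $((t_x^y)^N)_{x,y\in X}$ is a quantum determinant, where $N$ is the order of the elements of $X$. Theorem \ref{FK} treats the transpositions of $\s_n$ for all $n\geq3$. This answers the question in \cite[\S3.3]{FG}, which asks for a conceptual presentation when $n=4,5$. For $n=4$ the answer involves the Weyl group of type $D_4$. The role of abelian normal subgroups is analogous to the one they play for autoequivalences of Drinfeld doubles \cite{Da,NR}.

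The paper has three sections. Section \ref{prel} contains the preliminaries, Section \ref{existence} the proof of the main theorem, and Section \ref{examples} the explicit descriptions.

\section{Preliminaries}\label{prel}

Comodules are left comodules. An element $a$ of a ring $R$ is \emph{normal} if $aR=Ra$. We often use that finitely many nilpotent normal elements generate a nilpotent ideal. We also use that a square matrix over a noetherian ring is invertible as soon as it has a one-sided inverse.

\subsection{The FRT-construction and quantum determinants}

Fix a basis $x_1,\dots,x_d$ of $V$. The bialgebra $A=A(c)$ is generated by the entries of $\bt=(t_i^j)$, subject to the condition that $c$ be colinear for the coaction $\lambda(x_i)=\sum_jt_i^j\ot x_j$. It is coquasitriangular, and $A(qc)=A(c^{-1})=A(c)$ for $q\in\Bbbk^\times$. It is a direct sum of subcoalgebras $A^n$, where $A^n$ is the dual space of
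\[
E_n=\End_{\mathbb B_n}(V^{\ot n}),
\]
the commutant of the braid group. The $A^n$-comodules are the $E_n$-modules, and tensor products are formed through the inclusions $E_{a+b}\subseteq E_a\ot E_b$. A group-like element of $A$ is a character of some $E_n$.

Let $\HH=\HH(c)$ be obtained from $A$ by adjoining the entries of an inverse of $\bt$, and let $\iota:A\to\HH$ be the canonical map. Since $c$ is rigid, $\HH$ is a coquasitriangular Hopf algebra with $\mathcal S(\bt)=\bt^{-1}$; see \cite[Lemmas 3.2.9 and 3.2.11]{Sch}. By \cite[Theorem 2.2]{H}, every group-like $D\in A$ satisfies $Da=\mathfrak J(a)D$ for an automorphism $\mathfrak J$ of $A$. So $A[D^{-1}]$ is an Ore localization.

\begin{defi}
A \emph{quantum determinant} is a group-like element $D\in A$ such that $\bt$ is invertible over $A[D^{-1}]$. Equivalently, the natural map $A[D^{-1}]\to\HH$ is an isomorphism.
\end{defi}

\begin{lem}\label{criterion}
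There is a quantum determinant if and only if there are finite-dimensional $A$-comodules $L,W$ with $\dim L=1$, and colinear maps $e:V\ot W\to L$ and $i:L\to W\ot V$, such that $(e\ot\id)(\id\ot i):V\ot L\to L\ot V$ is bijective.
\end{lem}

\begin{proof}
Suppose that such data exist, let $D$ be the group-like element of $L$, and identify $L$ with $\Bbbk$. Bijectivity provides $w^j\in W$ with $e(x_k\ot w^j)=\delta_k^j$. It also implies that $i(1)=\sum_ju^j\ot x_j$ with the $u^j$ linearly independent. Colinearity of $e$ and of $i$ then gives matrices $T,T'$ over $A$ with $\bt T=D\cdot I=T'\bt$.

Conversely, let $D$ be a quantum determinant. There is an $\HH$-comodule $V^*$ with colinear maps $\mathrm{ev}:V\ot V^*\to\Bbbk$ and $\mathrm{coev}:\Bbbk\to V^*\ot V$. Put
\[
L=\Bbbk D^m,\qquad W=V^*\ot L,\qquad e=\mathrm{ev}\ot\id,\qquad i=(\id\ot c_{V,L})(\mathrm{coev}\ot\id).
\]
The composite in the statement is $c_{V,L}$. For large $m$ the coefficients of $W$ lift to $A$. Finitely many identities express that these lifts define an $A$-comodule and that $e,i$ are $A$-colinear. They hold after localizing, so they hold after right multiplication by some $D^k$, or $D^k\ot D^k$. Since the braiding of $V$ with $\Bbbk D^k$ is $A$-colinear, they hold once $m$ is replaced by $m+k$.
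\end{proof}

Call $(V,c)$ and $(V',c')$ \emph{equivalent} if $V^{\ot n}\simeq V'^{\ot n}$ as $\mathbb B_n$-modules for all $n$.

\begin{prop}\label{equivalent}
If two rigid braided vector spaces are equivalent and one of them has a quantum determinant, then so does the other.
\end{prop}

\begin{proof}
Choose isomorphisms $J_n:V^{\ot n}\to V'^{\ot n}$, with $J_0=\id$. They induce isomorphisms $E_n\simeq E_n'$, hence an equivalence of comodule categories that preserves dimensions and takes $V$ to $V'$. The operator $F_{a,b}=(J_a\ot J_b)^{-1}J_{a+b}$ commutes with $\mathbb B_a\times\mathbb B_b$, so it lies in $E_a\ot E_b$. It conjugates the two inclusions of $E_{a+b}$ into $E_a\ot E_b$, and
\[
(F_{a,b}\ot1)F_{a+b,k}=(1\ot F_{b,k})F_{a,b+k}.
\]
So the equivalence is monoidal, and it preserves the condition of Lemma \ref{criterion}.
\end{proof}

\subsection{Yetter--Drinfeld modules}

Let $G$ be a finite group and $V=\bigoplus_gV_g$ a non-zero finite-dimensional Yetter--Drinfeld module over $\Bbbk G$, with braiding $c(v\ot w)=gw\ot v$ for $v\in V_g$. Replacing $G$ by the image in $\GL(V)$ of the subgroup generated by the support does not change $c$. So \emph{we always assume that $G$ acts faithfully and is generated by the support of $V$}.

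The \emph{twist} of a Yetter--Drinfeld module $M$ is given by $\theta(m)=gm$ for $m\in M_g$. It is natural, and $\theta_{M\ot M'}=c^2(\theta_M\ot\theta_{M'})$, where $c^2$ denotes the double braiding. Yetter--Drinfeld modules are the comodules over the dual $K$ of the Drinfeld double of $G$. The universal properties give a Hopf algebra map $\HH\to K$, so every $\HH$-comodule is a Yetter--Drinfeld module.

\begin{defi}
Assume $\operatorname{char}\Bbbk=0$. A \emph{transparent fermion} is a one-dimensional Yetter--Drinfeld module $\tau$, given by a central element $g$ and a character $\chi$, such that $\chi(g)=-1$ and $g$ acts on each $V_x$ by the scalar $\chi(x)^{-1}$. These conditions say that $c_{\tau,\tau}=-\id$ and that $c^2=\id$ on $\tau\ot V$. We call $V$ \emph{mixed} if there is a non-zero morphism $V\to V\ot\tau$ for some transparent fermion $\tau$.
\end{defi}

Take the $x_i$ homogeneous, of degrees $g_i$. Identify $U=A^1$ with $V\ot V^*$, so that $\eps(v\ot f)=f(v)$. The group $P=G\times G$ acts on $U$ factorwise, and $U$ is $P$-graded by $U_{(x,y)}=V_x\ot(V_y)^*$. If $\rho(g)$ denotes the matrix with $gx_i=\sum_j\rho(g)_i^jx_j$, then $(g,h)\cdot\bt=\rho(g)\bt\rho(h)^{-1}$. The FRT relations read $t_i^j\,\bt=\big(\rho(g_i)\bt\rho(g_j)^{-1}\big)t_i^j$. Hence $A=\bigoplus_{p\in P}A_p$ is $P$-graded, $P$ acts on $A$ and on $\HH$ by algebra automorphisms, and
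\begin{equation}\label{comm}
ab=(p\cdot b)\,a\qquad\text{for } a\in A_p,\ b\in A.
\end{equation}
The same rule holds for $b\in\HH$. From now on, \emph{homogeneous} refers to the $P$-grading. Homogeneous elements are normal in $A$ and in $\HH$, and $C=A_{(1,1)}$ is central. If $N$ is the exponent of $G$ and $a$ is homogeneous, then $a^N\in C$.

\begin{lem}\label{finite}
The algebra $C$ is finitely generated and $A$ is a finite $C$-module. In particular, $A$ is noetherian.
\end{lem}

\begin{proof}
Modulo the elements $(t_i^j)^N$, the generators of $A$ are normal and nilpotent, so the quotient is finite-dimensional. By the graded Nakayama lemma, $A$ is finite over the subalgebra generated by the $(t_i^j)^N$. Hence so is $C$.
\end{proof}

Finiteness results of this kind for structure algebras of set-theoretic solutions appear in \cite{JKV}.

\section{The existence of the quantum determinant}\label{existence}

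\subsection{The ideal of denominators}

Set
\[
\bb=\{a\in A: aI\in\bt\,\mathrm M_d(A)\},\qquad \bb'=\{a\in A: aI\in\mathrm M_d(A)\,\bt\}.
\]
Every group-like element of $\bb$ is a quantum determinant, because $A$ is noetherian.

\begin{lem}\label{denominators}
\begin{enumerate}
\item[$(a)$] $\bb$ and $\bb'$ are homogeneous, $P$-stable, two-sided ideals.
\item[$(b)$] $\Delta(\bb)\subseteq\bb\ot A$ and $\Delta(\bb')\subseteq A\ot\bb'$.
\item[$(c)$] Each of $\bb$, $\bb'$ contains a power of the other.
\item[$(d)$] The map $\iota$ is injective on some power of $\bb$.
\item[$(e)$] There is a $P$-invariant element $\delta\in\bb\cap C$ with $\eps(\delta)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Let $\bt T=aI$ and $p\in P$. Replacing each $T_k^j$ by its component of degree $(g_j,g_k)^{-1}p$ gives a matrix $T'$ with $\bt T'=a_pI$. So $\bb$ is a homogeneous right ideal, and it is two-sided because homogeneous elements are normal. It is $P$-stable because $P$ multiplies $\bt$ by invertible scalar matrices. The case of $\bb'$ is symmetric.

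$(b)$ If $\bt T=aI$, then $\Delta(a)I=(\bt\ot1)(1\ot\bt)\Delta(T)$. Applying a linear form to the second tensor factor shows that $\Delta(a)\in\bb\ot A$. The other inclusion is symmetric.

$(c)$ If $a\in\bb$ is homogeneous, then $\bt$ is right invertible, hence invertible, over $A[a^{-N}]$. So a power of $a$ lies in $\bb'$. Since $\bb$ is generated by finitely many such normal elements, it is nilpotent modulo $\bb'$. The converse is symmetric.

$(d)$ Put $\mathfrak a=\bb\cap C$. For $a\in\mathfrak a$, the map $A\to A[a^{-1}]$ factors through $\HH$. Hence a power of $\mathfrak a$ annihilates the finite $C$-module $\Ker\iota$. By the Artin--Rees lemma, $\mathfrak a^jA\cap\Ker\iota=0$ for large $j$. Finally, $\bb$ is nilpotent modulo $\mathfrak aA$, since its homogeneous generators have their $N$-th powers in $\mathfrak a$.

$(e)$ Let $\mathfrak m=C\cap\Ker\eps$. In $A/\mathfrak mA$ the diagonal entries of $\bt$ are invertible, and the others are normal and nilpotent. So $\bt$ is invertible over $A/\mathfrak mA$, and then over $A_{\mathfrak m}$ by Nakayama's lemma. Clearing denominators gives $\mathfrak a\not\subseteq\mathfrak m$. Since $\mathfrak a$ is $P$-stable, prime avoidance yields $a\in\mathfrak a$ with $\eps(p\cdot a)\neq0$ for all $p$. Take $\delta=\prod_{p\in P}p\cdot a$.
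\end{proof}

\begin{lem}\label{lifting}
If $E\in\bb$ and $\iota(E)$ is group-like, then $E^m$ is a quantum determinant for all large $m$.
\end{lem}

\begin{proof}
Let $\iota$ be injective on $\bb^j$, and choose $k$ with $\bb'^k\subseteq\bb^j$. For large $m$ we have $E^m\in\bb'^k\subseteq\bb^j$, and therefore
\[
\Delta(E^m)\in(\bb^j\ot A)\cap(A\ot\bb'^k)\subseteq\bb^j\ot\bb^j.
\]
The element $E^m\ot E^m$ also lies in $\bb^j\ot\bb^j$, and both have the same image under $\iota\ot\iota$. So they are equal.
\end{proof}

\subsection{The twist}

Define $\Theta:U\to U$ by $\Theta(a)=p\cdot a$ for $a\in U_p$, that is, $\Theta(v\ot f)=\theta v\ot f\theta^{-1}$. Let $U'=(\Theta-\id)U$, let $\NN$ be the ideal of $\HH$ generated by $\iota(U')$, and put $\oH=\HH/\NN$. Thus $\oH$ is the largest quotient of $\HH$ over which $\theta_V$ is colinear.

\begin{lem}\label{nilpotent}
$\NN$ is a nilpotent Hopf ideal, and $\HH\to K$ factors through $\oH$.
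\end{lem}

\begin{proof}
The ideal is generated by the entries of $\theta\bt-\bt\theta$, where $\theta$ stands for the matrix of $\theta_V$, so it is a bi-ideal. The antipode takes these to the entries of $\theta\bt^{-1}-\bt^{-1}\theta=\bt^{-1}(\bt\theta-\theta\bt)\bt^{-1}$, which lie in $\NN$. The last assertion holds because $\theta_V$ is $K$-colinear.

Let $a\in U_p$ and $a_k=p^k\cdot a$. By \eqref{comm}, $(a_{k+1}-a_k)a_k=0$. In a prime quotient of $A$ a normal element is zero or regular, so there $a_k=0$ or $a_{k+1}=a_k$ for each $k$. As the sequence is periodic, it is constant in that quotient. Hence $a_1-a_0$ lies in every prime ideal of $A$ and is nilpotent. So $\NN$ is generated by finitely many nilpotent normal elements.
\end{proof}

\begin{prop}\label{grouplike}
The image of $\bb$ in $\oH$ contains a group-like element.
\end{prop}

\begin{proof}
Take $\delta$ as in Lemma \ref{denominators}$(e)$. Choose $k$ with $\bb'^k\subseteq\bb$, and then $m$ with $\delta^m\in\bb'^k$. By Lemma \ref{denominators}$(b)$, $(\id\ot\Delta)\Delta(\delta^m)\in A\ot\bb\ot A$. Let $h\neq0$ be the image of $\delta^m$ in $\oH$, and let $M\subseteq\oH$ be the subcomodule it generates. The coefficients of $M$ then lie in the image of $\bb$.

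The comodule $M$ is a subquotient of a direct sum of tensor powers of $V$. Braidings and twists of tensor powers are composites of $c$ and $\theta_V$, so they are $\oH$-colinear. The same then holds for subquotients. It follows that
\[
\{u\in M:\theta u=u\}\qquad\text{and}\qquad\{u\in M: c^2(u\ot v)=u\ot v\text{ for all }v\in V\}
\]
are subcomodules. Indeed, the second one is the kernel of the colinear map from $M$ to $M\ot V\ot V^\vee$ induced by $c^2-\id$, where $V^\vee$ is the appropriate dual of $V$.

The Yetter--Drinfeld structure of the left comodule $A$ is given by the first factor of $P$. So $h$ is $G$-invariant of degree $1$, and it lies in both subcomodules. Hence both are equal to $M$.

For $0\neq u\in M_g$ and $0\neq v\in V_x$ we obtain $gxg^{-1}u\ot gv=u\ot v$. So $g$ acts on $V_x$ by a scalar. In particular it commutes with $x$, and $u$ is an eigenvector of $x$. As the support generates $G$, the module $M$ has a basis $u_1,\dots,u_r$ with
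\[
c(u_i\ot u_j)=q_{ij}\,u_j\ot u_i.
\]
Here $q_{ii}=1$, because $\theta_M=\id$. Also $q_{ij}q_{ji}=1$, because $M$ has trivial double braiding with $V$, hence with every subquotient of a sum of tensor powers of $V$.

Consider the quotient of the tensor algebra of $M$ by the ideal generated by the subcomodule $\Ker(c-\id)\subseteq M\ot M$. Its relations are $u_i^2=0$ and $u_iu_j=-q_{ij}u_ju_i$. Its component of degree $r$ is a one-dimensional comodule. The corresponding group-like element is a sum of products of $r$ coefficients of $M$, so it lies in the image of $\bb$.
\end{proof}

\begin{prop}\label{tangent}
If $\operatorname{char}\Bbbk=0$ and $\NN\neq0$, then $V$ is mixed.
\end{prop}

\begin{proof}
By Lemma \ref{nilpotent}, $\NN/\NN^2$ is a non-zero right Hopf module over $\oH$. The fundamental theorem of Hopf modules gives $Q:=\NN/\NN\HH^+\neq0$, where $\HH^+=\Ker\eps$. Since $\NN=\iota(U')\HH$, the space $Q$ is spanned by the classes $[a]$ with $a\in U'$. For $a\in U'\cap U_p$ and $b\in U_q$, the rule \eqref{comm} gives $(q\cdot a)b=ba=a(p^{-1}\cdot b)$. Therefore $\eps(b)[q\cdot a]=\eps(p^{-1}\cdot b)[a]$.

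In characteristic zero $U=U'\oplus U^\Theta$, and both summands are homogeneous and $P$-stable. So there is a linear form $\partial\neq0$ on $U$, vanishing on $U^\Theta$, such that
\begin{equation}\label{derivation}
f(v)\,\partial\big((z,w)\cdot a\big)=f(yx^{-1}v)\,\partial(a)\qquad\text{for }a\in U_{(x,y)},\ v\in V_z,\ f\in(V_w)^*.
\end{equation}
Choose $a\in U_{(x,y)}$ with $\partial(a)\neq0$ and put $g=yx^{-1}$. By \eqref{derivation}, $g$ acts on each $V_z$ by a scalar $\mu_z$. In particular, $g$ is central.

Define $e\in\End(V)$ by $e(V_x)\subseteq V_{gx}$ and $f(ev)=\partial(v\ot f)$, for all $x$, $v\in V_x$ and $f\in(V_{gx})^*$. Then $e\neq0$, and \eqref{derivation} with $w=z$ gives $ez=\mu_z\,ze$. Hence $z\mapsto\mu_z$ extends to a character $\mu$ of $G$. For $v\in V_x$ we have
\[
egv=\mu(x)\,ev,\qquad gev=\mu(gx)\,ev,\qquad e\theta v=\mu(x)\,xev,\qquad\theta ev=\mu(gx)\,xev.
\]
The first two identities and $eg=\mu(g)ge$ give $\mu(g)^2=1$. The last two give $\theta e=\mu(g)e\theta$. If $\mu(g)=1$, the form $v\ot f\mapsto f(ev)$ would vanish on $U'$ as well as on $U^\Theta$, which is impossible. So $\mu(g)=-1$.

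Thus the pair $(g^{-1},\mu)$ defines a transparent fermion $\tau$, and $v\mapsto ev\ot1$ is a non-zero morphism $V\to V\ot\tau$.
\end{proof}

\begin{prop}\label{obstruction}
If $\operatorname{char}\Bbbk=0$ and $V$ is mixed, then there is no quantum determinant.
\end{prop}

\begin{proof}
There are simple summands $V^{(1)},V^{(2)}$ of $V$ with $V^{(1)}\simeq V^{(2)}\ot\tau$, where $\tau$ is a transparent fermion given by $(g,\chi)$. They are not isomorphic, because their twists are opposite scalars. Write $V=V^{(1)}\oplus V^{(2)}\oplus V'$, and let $\pi$ be the projection onto the first two summands.

The isomorphism gives a linear bijection $e:V^{(1)}\to V^{(2)}$, with inverse $f$. Extend both by zero to $V$. Then $e(V_x)\subseteq V_{xg^{-1}}$ and $ez=\chi(z)ze$ for $z\in G$, and $f$ satisfies the same conditions for $(g^{-1},\chi^{-1})$. Moreover $e^2=0$ and $ef+fe=\pi$, and both $e$ and $f$ anticommute with $g$. Put
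\[
e_n=\sum_{i=1}^n\id^{\ot(i-1)}\ot\,e\ot g^{\ot(n-i)},\qquad f_n=\sum_{i=1}^n\id^{\ot(i-1)}\ot\,f\ot(g^{-1})^{\ot(n-i)}.
\]
For $v\in V_x$, both $ce_2$ and $e_2c$ take $v\ot w$ to $xw\ot ev+xew\ot v$. Since $c$ also commutes with $g\ot g$, we get $e_n\in E_n$. Likewise $f_n\in E_n$. Terms with different indices $i$ anticommute, so
\[
e_n^2=0,\qquad e_nf_n+f_ne_n=\Pi_n:=\sum_{i=1}^n\id^{\ot(i-1)}\ot\,\pi\ot\id^{\ot(n-i)}.
\]

Let $D\in A^n$ be group-like. As a character of $E_n$ it vanishes on $e_n$, hence on $\Pi_n$. It therefore takes the value $1$ on
\[
(\id-\pi)^{\ot n}=\prod_{k=1}^n(1-\Pi_n/k).
\]
So the algebra map $A\to\Bbbk$ that sends $\bt$ to the singular matrix of $\id-\pi$ sends $D$ to $1$. Hence $\bt$ is not invertible over $A[D^{-1}]$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Let $(V,c)$ be the braided vector space of a finite-dimensional Yetter--Drinfeld module over a finite group.
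\begin{enumerate}
\item[$(a)$] If $\operatorname{char}\Bbbk>0$, then $A(c)$ has a quantum determinant.
\item[$(b)$] If $\operatorname{char}\Bbbk=0$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $A(c)$ has a quantum determinant;
\item[$(ii)$] $V$ is not mixed;
\item[$(iii)$] $\theta_V$ is $\HH(c)$-colinear.
\end{enumerate}
\end{enumerate}
When a quantum determinant exists, it can be chosen in $C$. In that case $\HH(c)$ is a finite module over a finitely generated central subalgebra.
\end{theorem}

\begin{proof}
The $P$-grading of $A$ is the one induced by the two coactions of $\Bbbk G$ through $\oH\to K\to\Bbbk G$. So the map $A\to\oH$ is graded, and group-like elements of $\oH$ are homogeneous. By Proposition \ref{grouplike} and Lemma \ref{denominators}$(a)$, some homogeneous $E\in\bb$ has group-like image in $\oH$. Replacing $E$ by $E^N$, we may assume that $E\in C$. Then
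\[
\Delta\iota(E)=\iota(E)\ot\iota(E)+\nu,\qquad\nu\in\NN\ot\HH+\HH\ot\NN,
\]
where the first term is central and $\nu$ is nilpotent.

If $\operatorname{char}\Bbbk=\ell>0$, it follows that $\iota(E^{\ell^k})$ is group-like for large $k$. Lemma \ref{lifting} then proves $(a)$.

In characteristic zero, $(iii)$ says that $\NN=0$. It therefore implies $(i)$, again by Lemma \ref{lifting}. Proposition \ref{obstruction} gives $(i)\Rightarrow(ii)$, and Proposition \ref{tangent} gives $(ii)\Rightarrow(iii)$.

In both cases the determinant is a power of $E$, so the last assertion follows from Lemma \ref{finite}.
\end{proof}

\begin{coro}\label{settheoretic}
In any characteristic, there is a quantum determinant for
\begin{enumerate}
\item[$(a)$] every simple Yetter--Drinfeld module over a finite group;
\item[$(b)$] the linearization of every finite, bijective, non-degenerate set-theoretic solution of the braid equation.
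\end{enumerate}
\end{coro}

\begin{proof}
$(a)$ The twist is a scalar, so it is colinear.

$(b)$ Let first $X$ be a finite rack, with $c(x\ot y)=(x\triangleright y)\ot x$. Then $V=\Bbbk X$ is a Yetter--Drinfeld module over the inner group of $X$, which acts by permutation matrices. An element that acts by a scalar on each homogeneous component is trivial. So there is no transparent fermion, and Theorem \ref{main} applies.

For a general solution, the actions of the braid groups are conjugate to those of its derived rack \cite{So,LYZ}; see also \cite[\S6]{LV}. Depending on conventions, the derived solution is $c$ or $c^{-1}$, with $c$ as above. As $A(c)=A(c^{-1})$, Proposition \ref{equivalent} concludes the proof.
\end{proof}

\begin{rem}\label{nichols}
If the Nichols algebra of $V$ is finite-dimensional, the group-like element that it defines lies in $\bb$, by \cite[Proposition 2.6]{FG}. So it is a quantum determinant in our sense, and the algebra $H(c)$ of \cite{FG} is $\HH(c)$.
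\end{rem}

\begin{ex}
The signed flip on $\Bbbk^{1|1}$ comes from a Yetter--Drinfeld module over $\Z/2$. In characteristic zero this module is mixed, so there is no quantum determinant. In characteristic $\ell>2$, the element $(t_1^1)^\ell(t_2^2)^\ell$ is one.
\end{ex}

\section{Examples}\label{examples}

In this section $G$ is a finite group with trivial center and $X\subseteq G$ is a generating set stable under conjugation. We take $V=\Bbbk X$ and $c(x\ot y)=xyx^{-1}\ot x$. Writing $t_{(x,y)}=t_x^y$, the relations of $A$ are
\[
t_pt_q=t_{pqp^{-1}}\,t_p\qquad\text{for } p,q\in X\times X.
\]
Let $N$ now be a common multiple of the orders of the elements of $X$. The elements $z_p=t_p^N$ lie in $C$.

For a rack $Y$, let $G_Y$ be its enveloping group, with generators $g_p$, $p\in Y$, and relations $g_pg_q=g_{p\triangleright q}g_p$.

\subsection{Simple modules}

Let $M$ be a simple $A$-module. It is finite-dimensional, and each $t_p$ acts on it by zero or invertibly. The \emph{support} $Y=\{p: t_pM\neq0\}$ is a subrack of $X\times X$, and $M$ is a $G_Y$-module. Let $\Gamma\subseteq G\times G$ be the subgroup generated by $Y$. The kernel of $G_Y\to\Gamma$ is central. Put
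\[
N_1=\{n:(n,1)\in\Gamma\},\qquad N_2=\{n:(1,n)\in\Gamma\}.
\]

Suppose that both projections $Y\to X$ are surjective. Then $N_1$ and $N_2$ are normal in $G$, and $G/N_1\simeq G/N_2$ by Goursat's lemma. If they are trivial, then $Y$ is the graph of a rack automorphism of $X$.

We call $M$ \emph{regular} if $\bt$ is invertible over $\End(M)$. In that case both projections are surjective. Modules supported on graphs are regular.

\begin{lem}\label{abelian}
If $M$ is regular, then $N_1$ and $N_2$ are abelian.
\end{lem}

\begin{proof}
Let $\widetilde N_1,\widetilde N_2\subseteq G_Y$ be the preimages of $N_1\times1$ and $1\times N_2$. Their mutual commutators are central. Hence the normal subgroup $B=[\widetilde N_1,\widetilde N_1]$ of $G_Y$ commutes with $\widetilde N_2$.

Take $b\in B$, with image $(n,1)$, and $x\in X$. For $(x,y)\in Y$ we have
\[
g_{(nxn^{-1},\,y)}=\beta\,g_{(x,y)},\qquad\beta=b\,g_{(x,y)}\,b^{-1}g_{(x,y)}^{-1}\in B.
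\]
Changing $y$ multiplies $g_{(x,y)}$ on the left by an element of $\widetilde N_2$, so $\beta$ does not depend on $y$. Thus, on $M$, the row of $\bt$ indexed by $nxn^{-1}$ is $\beta$ times the row indexed by $x$. Regularity forces $nxn^{-1}=x$. So $n$ is central in $G$, and $n=1$.

This proves that $N_1$ is abelian. The same argument with columns applies to $N_2$.
\end{proof}

For a subrack $Y\subseteq X\times X$, let $\bt_Y$ be the matrix with entry $g_p$ in position $p\in Y$ and zero elsewhere. We call $Y$ \emph{self-normalizing} if every $q\in X\times X$ with $qYq^{-1}=Y$ lies in $Y$. Graphs of automorphisms are self-normalizing, because $G$ has trivial center.

\begin{prop}\label{blocks}
Let $\mathcal Y$ be a set of self-normalizing subracks that contains the supports of all regular simple modules. Then, as algebras,
\[
\HH\simeq\prod_{Y\in\mathcal Y}\Bbbk G_Y[\bt_Y^{-1}],\qquad\bt\mapsto(\bt_Y)_Y.
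\]
\end{prop}

\begin{proof}
By Theorem \ref{main} and the proof of Corollary \ref{settheoretic}, $\HH$ is finite over a finitely generated central subalgebra $R$ that contains the $z_p$. Let $\mathfrak m$ be a maximal ideal of $R$. The set $Y=\{p:z_p\notin\mathfrak m\}$ is the support of a regular simple module, so it belongs to $\mathcal Y$.

In $\HH_{\mathfrak m}$, the $t_p$ with $p\in Y$ are invertible, and the others generate an ideal $\mathfrak k$ contained in the Jacobson radical. For $q\notin Y$ there is $p\in Y$ with $qpq^{-1}\notin Y$, and then
\[
t_q=t_{qpq^{-1}}\,t_q\,t_p^{-1}\in\mathfrak k^2.
\]
So $\mathfrak k=\mathfrak k^2$, and $\mathfrak k=0$ by Nakayama's lemma.

Thus each $t_q$ is locally zero or invertible. The ideal $z_qR$ is then generated by an idempotent $e_q$, such that $t_q$ is invertible in $e_q\HH$ and zero in $(1-e_q)\HH$. The idempotents $e_Y=\prod_{p\in Y}e_p\prod_{q\notin Y}(1-e_q)$, for $Y\in\mathcal Y$, are orthogonal and add up to $1$. Finally, $e_Y\HH$ and $\Bbbk G_Y[\bt_Y^{-1}]$ have the same universal property.
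\end{proof}

\subsection{Groups without abelian normal subgroups}

\begin{theorem}\label{classes}
Assume that $G$ has no non-trivial abelian normal subgroup. Then $\HH(c)\simeq\Bbbk^{\Aut X}\ot\Bbbk G_X$ as an algebra, with
\[
t_x^y=\sum_{\alpha(x)=y}e_\alpha\ot g_x,\qquad\Delta(e_\alpha\ot g)=\sum_{\gamma\beta=\alpha}(e_\beta\ot g)\ot(e_\gamma\ot\beta(g)),
\]
where the $e_\alpha$ are the minimal idempotents of $\Bbbk^{\Aut X}$. Moreover, every sufficiently large power of
\[
\zeta=\det\big((t_x^y)^N\big)_{x,y\in X}
\]
is a quantum determinant.
\end{theorem}

\begin{proof}
By Lemma \ref{abelian}, the regular simple modules are those supported on graphs. Proposition \ref{blocks} gives the algebra isomorphism. The displayed coproduct is an algebra map that takes $t_x^y$ to $\sum_wt_x^w\ot t_w^y$, so it is the coproduct of $\HH$. It follows that
\[
\iota(\zeta)=\sum_\alpha\sgn(\alpha)\,e_\alpha\ot\prod_{x\in X}g_x^N
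\]
is group-like, where $\sgn(\alpha)$ is the sign of $\alpha$ as a permutation of $X$.

Let $M$ be a simple $A$-module on which $\zeta\neq0$. Both projections of its support are surjective. The scalars $z_p$ are invariant under conjugation by $\Gamma$. So a non-trivial element of $N_1$ or $N_2$ would produce two equal rows or two equal columns in the matrix $(z_p)$. Hence the support is a graph and $M$ is regular.

By Lemma \ref{finite} and Nakayama's lemma, $\bt$ is invertible over $A[\zeta^{-1}]$. So a power of $\zeta$ lies in $\bb$, and Lemma \ref{lifting} applies to it. The proof of that lemma uses only that $E^m$ lies in a high power of $\bb$, so it applies to every large power of $\zeta$.
\end{proof}

In other words, $\HH(c)$-comodules are $\Aut X$-equivariant $G_X$-graded vector spaces. The theorem applies to every non-trivial conjugacy class of a finite non-abelian simple group.

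\subsection{Fomin--Kirillov algebras}

Let $X$ be the set of transpositions in $\s_n$, $n\geq3$. The braiding $-c$ is twist-equivalent to the braiding of the Fomin--Kirillov algebra \cite{V}, and $A(-c)=A(c)$. By Remark \ref{nichols}, for $n\leq5$ and $\Bbbk=\mathbb C$ the Hopf algebra $\HH(c)$ is the one denoted by $\GL(\mathcal O_2^{\s_n},-1)$ in \cite{FG}. An automorphism of $X$ extends to an automorphism of $\s_n$ that preserves the transpositions, so $\Aut X=\s_n$.

For an irreducible simply laced Weyl group $W$, put
\[
\widehat W=\{(w,k)\in W\times\Z:\det w=(-1)^k\}.
\]
This is the enveloping group of the rack of reflections. Indeed, in the enveloping group the element $g_r^2$ is central and independent of $r$. The quotient by it is generated by the simple reflections and satisfies the Coxeter relations, so it is $W$. The degree map to $\Z$ gives the claim.

Let $\mathrm{He}=\langle a,b\rangle$ be the Heisenberg group of order $27$ and exponent $3$. Let $\mathrm{He}\rtimes\Z$ be the extension in which the generator $s$ of $\Z$ inverts $a$ and $b$.

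\begin{theorem}\label{FK}
For the transpositions of $\s_n$ there are algebra isomorphisms
\[
\HH(c)\simeq
\begin{cases}
(\Bbbk\widehat\s_3)^{6}\times\Bbbk(\mathrm{He}\rtimes\Z)[(\kappa-1)^{-1}],&n=3,\text{ with }\kappa=aba^{-1}b^{-1},\\[1mm]
(\Bbbk\widehat\s_4)^{24}\times\big(\Bbbk\widehat{W(D_4)}[(\kappa-1)^{-1}]\big)^{6},&n=4,\text{ with }\kappa=(-1,0),\\[1mm]
\Bbbk^{\s_n}\ot\Bbbk\widehat\s_n,&n\geq5.
\end{cases}
\]
In each factor $\bt$ is the matrix $\bt_Y$ of the subrack $Y$ given in the proof, and this determines the Hopf algebra structure. For $n\geq5$, every sufficiently large power of $\det\big((t_x^y)^2\big)$ is a quantum determinant.
\end{theorem}

\begin{proof}
The case $n\geq5$ is Theorem \ref{classes}. For $n=3,4$ we use Proposition \ref{blocks}. The graphs contribute $n!$ copies of $\Bbbk\widehat\s_n$. By Lemma \ref{abelian}, any other support has $N_1=N_2=\mathbb A_3$ if $n=3$, and $N_1=N_2=V_4$, the Klein subgroup, if $n=4$.

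\emph{The case $n=3$.} Stability under $\mathbb A_3\times\mathbb A_3$ forces $Y=X\times X$, which is self-normalizing. Identify $X$ with $\Z/3$, so that $x\triangleright y=2x-y$. Put
\[
s=g_{(0,0)},\qquad a=g_{(1,0)}s^{-1},\qquad b=g_{(0,1)}s^{-1}.
\]
The two coordinate axes are copies of $X$, so $a^3=b^3=1$ and $s$ inverts $a$ and $b$. The elements $a$ and $b$ act on $Y$ by translation by $(2,0)$ and $(0,2)$. Hence $\kappa$ is central, and $a,b,s$ generate $G_Y$. So $G_Y$ is a quotient of $\mathrm{He}\rtimes\Z$. The conjugacy class of $s$ in $\mathrm{He}\rtimes\Z$ is a copy of $Y$, which gives the inverse map. Now
\[
g_{(2i,2j)}=a^ib^j\,s\,b^{-j}a^{-i}=a^{2i}\,\kappa^{ij}\,b^{2j}s.
\]
Up to invertible diagonal matrices, $\bt_Y$ is therefore the Vandermonde matrix $(\kappa^{ij})$. Its determinant is a unit times $(\kappa-1)^3$.

\emph{The case $n=4$.} Write $x\mapsto\bar x$ for the map $\s_4\to\s_4/V_4=\s_3$. Its fibers in $X$ are pairs of disjoint transpositions, and $V_4$ acts transitively on each pair. So the support is
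\[
Y_\alpha=\{(x,y)\in X\times X:\bar y=\alpha(\bar x)\}
\]
for one of the six automorphisms $\alpha$ of $\s_3$. These subracks are self-normalizing, as one sees in $\s_3\times\s_3$. They are all conjugate to $Y=Y_{\id}$.

Send the simple reflection at the central node of $D_4$ to $((23),(23))$, and the other three to
\[
((12),(12)),\qquad((12),(34)),\qquad((34),(12)).
\]
This defines a homomorphism $W(D_4)\to\s_4\times\s_4$ whose image contains $V_4\times V_4$. It maps the $12$ reflections onto the $12$ elements of $Y$. Hence $G_Y=\widehat{W(D_4)}$.

The matrix $\bt_Y$ is block diagonal, with three blocks $\left(\begin{smallmatrix}r_1&r_2\\r_3&r_4\end{smallmatrix}\right)$. The entries of a block lift four mutually orthogonal reflections, so they commute, and $r_2r_3=\kappa\,r_1r_4$. The determinant of each block is $(1-\kappa)r_1r_4$.
\end{proof}

If $\operatorname{char}\Bbbk\neq2,3$, inverting $\kappa-1$ amounts to imposing $1+\kappa+\kappa^2=0$ for $n=3$, and $\kappa=-1$ for $n=4$. Give the entries of $\bt$ degree one. Then the part of degree zero of $\HH(c)$ has dimension $36$ for $n=3$, dimension $576$ for $n=4$, and dimension $(n!)^2/2$ for $n\geq5$.

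Our proofs depend on the commutation rule \eqref{comm}. They do not settle the problem of \cite{FG} for arbitrary rigid braidings.

\begin{question}
Does every rigid braided vector space in positive characteristic have a quantum determinant? In characteristic zero, is a symmetry of type $\mathfrak{gl}(1|1)$, as in Proposition \ref{obstruction}, always the only obstruction?
\end{question}

\end{document}
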